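# Multi-Path Linear Loops: Orbit-Closure Determination and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbit-closure determination problem asks whether a given variety is the Zariski closure of the orbit of a point under a group generated by $s$ matrices with algebraic entries. Ait El Manssour, Kenison, Shirmohammadi, Varonka and Worrell gave a polynomial-space procedure for commutative groups and left the general case open.

We show that the problem is in polynomial space for arbitrary groups. The main step is a finite criterion: if some choice of generators has the same polynomial invariants as the variety up to an explicit, singly exponential degree, then some other choice has exactly the same invariants.

We then drop invertibility. We show that it is decidable whether the unknown coefficients of an affine program, subject to polynomial equations and disequations, can be chosen so that its strongest algebraic invariant is a prescribed one.

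## 1 Introduction

An algebraic invariant of a program is a system of polynomial equations satisfied by all its reachable states. For programs with linear updates and nondeterministic branching, the strongest such invariant is computable [9, 14]. This paper is about the inverse question: which varieties are strongest invariants, and how many updates do they need?

For invertible updates this is a question about groups. An algebraic matrix group is *$s$-generated* if it is the Zariski closure of a subgroup generated by $s$ matrices with algebraic entries. The *orbit-closure determination problem* asks, given a variety $Z$ and a number $s$, whether $Z$ is the closure of the orbit of a point under an $s$-generated group. It was introduced in [2] and solved there in polynomial space for commutative groups. Its decidability without commutativity is the main question left open in that paper. Commutativity is a real restriction: it already excludes the sphere in three-dimensional space (Example 5.1).

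Our main result answers this question with the same complexity bound.

**Theorem 1.1.** *Given $s\ge1$ and polynomials in $\mathbb Q[x_1,\dots,x_d]$ with zero set $Z$, one can decide in PSPACE whether $Z$ is the orbit closure of a point under an $s$-generated algebraic matrix group. For fixed $d$ and $s$, and polynomials in dense representation, the problem is in polynomial time.*

Our starting point is the analysis of loops with one update by Ait El Manssour, Kenison, Shirmohammadi and Varonka [1]. They put the update in a convenient Jordan form and separate the orbit closure into isolated points, a rational normal curve, and a toric part given by the multiplicative relations between the eigenvalues. Only the toric part is expensive. We use this separation in two ways.

- It bounds degrees. The orbit closure of any group is swept out by translates of a torus orbit and a few rational curves. Since we choose the generators, we can make the torus as large as possible, which forces its degree to be small.
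- It controls parameters. We can replace transcendental coefficients by algebraic ones without shrinking the orbit closure, provided that we preserve the multiplicative relations between finitely many eigenvalues.

**Applications in Program Synthesis.** The second use needs no invertibility, and it allows constraints on the updates. A *template* is a Boolean combination of polynomial equations, with algebraic coefficients, in the entries of $s$ matrices and an initial vector.

**Theorem 1.2.** *Given a template and a variety $Z$ defined over $\overline{\mathbb Q}$, it is decidable whether there are matrices $M_1,\dots,M_s$ and a vector $\alpha$ over $\overline{\mathbb Q}$ that satisfy the template and for which the orbit of $\alpha$ under the monoid $\langle M_1,\dots,M_s\rangle$ has closure $Z$.*

Section 2 gives an overview, and the table below summarises the results.

| Updates | Result |
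|---|---|
| invertible and commuting | PSPACE [2] |
| invertible | PSPACE (Theorem 1.1), coNP-hard (Proposition 4.4) |
| arbitrary, with a template | decidable (Theorem 1.2) |
| affine programs, with a template | decidable (Corollary 2.5) |

## 2 Overview of Main Results

We first fix notation and list the standard facts that we use. Closures are Zariski closures over $\mathbb C$. Two varieties defined over $\overline{\mathbb Q}$ are equal exactly when they have the same algebraic points, so this convention does not change the problems. Unless stated otherwise, input polynomials are lists of terms, and all numbers, including exponents and $s$, are written in binary.

**Linear Loops.** A *loop* $\mathcal L=\langle M_1,\dots,M_s;\alpha\rangle$ starts in the state $\alpha\in\mathbb C^d$ and repeatedly applies one of the $d\times d$ matrices $M_i$. For a word $w$ over $\{1,\dots,s\}$, let $M_w$ be the corresponding product. The *orbit* of $\mathcal L$ is the set $\mathcal O$ of all $M_w\alpha$. A loop is *algebraic* if its entries are algebraic, and *invertible* if all $M_i$ are invertible.

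**Algebraic Geometry.** Varieties may be reducible, and the degree of a variety is the sum of the degrees of its irreducible components. The degree of a matrix group is that of its closure in matrix space. The following facts are from [12].

- **(D1)** We have $\deg(X\cap Y)\le\deg X\cdot\deg Y$. A subvariety of an $n$-dimensional linear space defined by polynomials of degree at most $b\geq 1$ has degree at most $b^n$.
- **(D2)** The closure of a linear image of $X$ has degree at most $\deg X$.
- **(D3)** Every variety $X$ is the zero set of polynomials of degree at most $\deg X$.

A property holds for a *very general* point of an irreducible variety if it holds outside a countable union of proper closed subsets. Since $\mathbb C$ is uncountable, such a union contains no nonempty open set.

**Algebraic Groups.** Let $G$ be a linear algebraic group over $\mathbb C$, with identity component $G^0$ and a maximal torus $T$. We write $N_G(T)$ and $C_G(T)$ for the normaliser and centraliser. See [7] for the following.

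- **(G1)** A nonempty closed subsemigroup of $G$ is a subgroup.
- **(G2)** The subgroup generated by a family of closed connected subgroups is closed and connected, and is a finite product of members of the family.
- **(G3)** Maximal tori are conjugate under $G^0$, so $G=G^0N_G(T)$. Moreover $C_G(T)^0=T\times U$ with $U$ unipotent.
- **(G4)** Closed unipotent subgroups are connected. The powers of a unipotent matrix $u$ are dense in $\{\exp(\tau\log u):\tau\in\mathbb C\}$. The unipotent elements of $G$ generate a normal subgroup $N$, and $G^0=NT$.

By (G1), Theorem 1.1 asks whether some invertible algebraic loop with $s$ updates has $\overline{\mathcal O}=Z$.

**Invariants of Bounded Degree.** Fix $s$. Let $\mathcal P_Z$ be the closed set of loops with $\alpha\in Z$ and $M_iZ\subseteq Z$ for all $i$. It contains every loop with $\overline{\mathcal O}=Z$. A loop in $\mathcal P_Z$ *matches $Z$ up to degree $D$* if every polynomial of degree at most $D$ that vanishes on $\mathcal O$ also vanishes on $Z$. We write $\mathcal P_{Z,D}$ for the set of these loops. Thus $\overline{\mathcal O}=Z$ if and only if the loop lies in $\mathcal P_{Z,D}$ for every $D$.

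Let $\nu(z)$ be the vector of all $n=\binom{D+d}{d}$ monomials of degree at most $D$ in $z$. For each matrix $M$ there is a matrix $\rho(M)$, with entries polynomial in those of $M$, such that $\nu(Mz)=\rho(M)\nu(z)$. The next lemma is the usual linearisation argument [19].

**Lemma 2.1.** *A loop in $\mathcal P_Z$ lies in $\mathcal P_{Z,D}$ if and only if $\nu(Z)$ is contained in the span of the vectors $\nu(M_w\alpha)$ with $|w|<n$. The set $\mathcal P_{Z,D}$ is open in $\mathcal P_Z$.*

*Proof.* By duality, matching means that $\nu(Z)\subseteq\operatorname{span}\nu(\mathcal O)$. The spans $W_j$ for $|w|\le j$ satisfy $W_{j+1}=W_0+\sum_i\rho(M_i)W_j$, so they are constant from $j=n-1$ on. On $\mathcal P_Z$ we have $W_{n-1}\subseteq\operatorname{span}\nu(Z)$. Equality is a lower bound on the rank of a matrix with polynomial entries, which is an open condition. ∎

### 2.1 Orbit-Closure Determination

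Matching up to a given degree does not imply $\overline{\mathcal O}=Z$ for an individual loop, however large the degree (Example 5.3). It does suffice for the existence question. For $b\ge2$ put
$$D(d,b)=d!\;d^{2d}\;b^{\,d^2+d}.$$

**Proposition 2.2.** *Let $Z\subseteq\mathbb C^d$ be defined by polynomials over $\overline{\mathbb Q}$ of degree at most $b$. If some invertible complex loop with $s$ updates matches $Z$ up to degree $D(d,b)$, then some invertible algebraic loop with $s$ updates has $\overline{\mathcal O}=Z$.*

The hypothesis can be expressed with polynomially many variables and two blocks of quantifiers, and this gives Theorem 1.1. The same method applies when the variety is itself a group.

**Corollary 2.3.** *Given rational polynomials that define a subgroup $G$ of $\mathrm{GL}_d$, the least $s\geq 1$ for which $G$ is $s$-generated is computable in polynomial space.*

**Related Work: Determination.** The closest work is [2], which relies on the structure of commutative algebraic groups. Galuppi and Stanojkovski [10] identified the toric structure of closures of cyclic semigroups, which [1] makes explicit for loops.

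The idea of lowering the degree of a group by adding a torus underlies the toric envelopes of Amzallag, Minchenko and Pogudin [5], which go back to Hrushovski's work on differential Galois groups. Adding a torus can increase the number of generators (Example 5.2). We therefore move the generators instead.

### 2.2 Synthesis from Templates

The passage from complex to algebraic loops is the following specialisation theorem.

**Theorem 2.4.** *Let $Z$ be defined over $\overline{\mathbb Q}$. If some complex loop satisfies a template and has $\overline{\mathcal O}=Z$, then so does some algebraic loop.*

It shows that every negative instance of Theorem 1.2 is refuted at some finite degree.

An *affine program* is a finite directed graph whose edges are labelled by maps $x\mapsto Ax+c$, together with an entry location and an initial vector. Its strongest invariant at a location is the closure of the set of vectors that reach that location.

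**Corollary 2.5.** *Given a graph with an entry location, a template for the labels and the initial vector, and a variety $Z_q$ over $\overline{\mathbb Q}$ for each location $q$, it is decidable whether some algebraic instance of the template has strongest invariant $Z_q$ at every $q$.*

**Related Work: Synthesis.** Templates are used in [15] to find loops that satisfy given invariants, which need not be the strongest ones. Loops for binomial and quadratic invariants are constructed in [16, 13]. The paper [1] studies exact synthesis with one update and rational coefficients of bounded size.

Specialisations that preserve the closure of a finitely generated *group* are known; see, for example, [18]. Our treatment of singular matrices adapts the rank decomposition of Hrushovski, Ouaknine, Pouly and Worrell [14]. A related factorisation theorem appears in [4].

## 3 From Complex to Algebraic Loops

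This section proves Theorem 2.4. We recall the case of one update, reduce the general case to it, and then specialise.

### 3.1 A Single Update

For $\lambda\in(\mathbb C^\times)^m$ define
$$\Delta(\lambda)=\{y\in(\mathbb C^\times)^m:\ y^a=1\text{ for all }a\in\mathbb Z^m\text{ with }\lambda^a=1\}.$$
This group depends only on the multiplicative relations of $\lambda$. Its dimension is the rank of the group generated by the $\lambda_i$. Each of its components is isomorphic over $\overline{\mathbb Q}$ to a torus.

Let $M$ have distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_m$. Its Jordan form gives matrices $E_{ij}$ such that
$$M^n=\Phi_M(n,\lambda_1^n,\dots,\lambda_m^n)\quad(n\ge d),\qquad\text{where}\quad \Phi_M(\tau,y)=\sum_{i=1}^m\sum_{j<d}\tau^jy_iE_{ij}.\tag{1}$$
The following lemma is the decomposition of [1, Section 3] in parametric form.

**Lemma 3.1.** *The set $\{(n,\lambda_1^n,\dots,\lambda_m^n):n\ge d\}$ is dense in $\mathbb C\times\Delta(\lambda)$. Hence $\{M^n:n\ge d\}$ and $\Phi_M(\mathbb C\times\Delta(\lambda))$ have the same closure.*

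*Proof.* A regular function on $\mathbb C\times\Delta(\lambda)$ has the form $\sum_\chi P_\chi(\tau)\chi(y)$, where the $\chi$ are distinct characters of $\Delta(\lambda)$ and the $P_\chi$ are polynomials. By the definition of $\Delta(\lambda)$, the numbers $\chi(\lambda)$ are distinct. The sequences $(n^j\mu^n)_{n\ge d}$, for distinct pairs $(j,\mu)$ with $\mu\neq0$, are linearly independent. So a function that vanishes on the given set is zero. ∎

### 3.2 Reduction to Single Updates

Let $S$ be the monoid generated by complex matrices $M_1,\dots,M_s$. A subset of $S$ is *flat* if it is a finite union of sets
$$\{A_0U_1^{n_1}A_1\cdots U_k^{n_k}A_k:\ n_1,\dots,n_k\in\mathbb N\},\qquad A_i,U_i\in S,\quad k\ge0.\tag{2}$$
A set of matrices is *covered* if it lies in the closure of a flat set. Subsets, finite unions and products of covered sets are covered.

If $\mathbb C^d=W\oplus K$, the matrices with image $W$ and kernel $K$ form a group $\mathcal G(W,K)\cong\mathrm{GL}(W)$.

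**Lemma 3.2.** *Let $\Gamma$ be a nonempty subsemigroup of $S\cap\mathcal G(W,K)$. Its closure $G$ in $\mathcal G(W,K)$ is a group and is covered.*

*Proof.* The closure is a group by (G1). Likewise, for $\gamma\in\Gamma$, the closure $C_\gamma$ of $\{\gamma^n:n\ge1\}$ in $G$ is a covered group. It contains $\gamma^{-1}$. Hence each element $x$ of the group generated by $\Gamma$ is covered, and so is each conjugate $xC_\gamma^0x^{-1}$.

By (G2), the group $H$ generated by these conjugates is closed and covered. It is normalised by $\Gamma$, and therefore by $G$. Every element of $\Gamma$ has finite order modulo $H$.

Embed $G/H$ in some $\mathrm{GL}_N(\mathbb C)$ as an algebraic group. The image of $\Gamma$ is a periodic group. It lies in $\mathrm{GL}_N(F)$ for a finitely generated field $F$, because $S$ is finitely generated and the embedding involves finitely many constants. Only finitely many roots of unity have degree at most $N$ over $F$, so this group has finite exponent. By Burnside's theorem, a subgroup of $\mathrm{GL}_N(\mathbb C)$ of finite exponent is finite.

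The image of $\Gamma$ is dense in $G/H$. Thus $G$ is a finite union of covered sets $\gamma H$. ∎

**Proposition 3.3.** *Some flat subset of $S$ is dense in $S$.*

*Proof.* We show by descending induction on $r$ that the elements of $S$ of rank $r$ form a covered set. The case $r=d$ is Lemma 3.2, and the case $r=0$ is trivial. Let $0<r<d$, and suppose that the set $S_{>r}$ of elements of larger rank is covered.

Let $B$ be the set of matrices of rank $r$ of the form $yM_i$ with $y\in S_{>r}$. This set is covered. Given a product of generators of rank $r$, repeatedly cut off its shortest prefix of rank $r$. This writes it as $b_1\cdots b_ny$ with $b_i\in B$ and $y\in S_{>r}$. It remains to cover the products $b_1\cdots b_n$ of rank $r$.

Form a directed graph on $B$ with an edge $a\to b$ when $\ker a\cap\operatorname{im}b=0$. The products of rank $r$ are exactly the products along paths. Such a product has the image of its first factor and the kernel of its last.

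Put $c=\binom dr$. Represent $\ker a$ and $\operatorname{im}b$ by vectors in $\bigwedge^{d-r}\mathbb C^d$ and $\bigwedge^r\mathbb C^d$. Then $a\to b$ exactly when their wedge product is nonzero. Consider edges $a_1\to b_1,\dots,a_k\to b_k$ such that $a_i\not\to b_j$ for all $i<j$, or for all $i>j$. Their wedge products form an invertible triangular matrix, so $k\le c$. This has three consequences.

1. A shortest path has at most $c$ edges. Apply the bound to its edges.
2. At most $c$ strongly connected components contain an edge. Apply the bound to one edge from each of finitely many such components, in topological order.
3. A path has at most $2c$ edges that join different components. Apply the bound to every second such edge.

By (2) and (3) of this list, it suffices to cover the products along paths in one component $\mathcal K$ that contains an edge $a\to b$. Let $\Gamma$ consist of the products along paths in $\mathcal K$ from $b$ to $a$. This is a nonempty subsemigroup of $\mathcal G=\mathcal G(\operatorname{im}b,\ker a)$. Its closure $G$ in $\mathcal G$ is a covered group by Lemma 3.2.

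Let $x$ be the product along a path in $\mathcal K$ from $b_1$ to $b_n$. Let $p$ and $q$ be the products along shortest paths from $b_1$ to $a$ and from $b$ to $b_n$. Then $p$ maps $\operatorname{im}b$ isomorphically onto $\operatorname{im}x$, and $q$ maps $\mathbb C^d/\ker x$ isomorphically onto $\operatorname{im}b$. Hence $x=pgq$ for some $g\in\mathcal G$.

Choose paths in $\mathcal K$ from $b$ to a predecessor of $b_1$ and from a successor of $b_n$ to $a$, with products $p'$ and $q'$. The three matrices $p'p$, $qq'$ and $p'xq'=(p'p)\,g\,(qq')$ lie in $\Gamma$, so $g\in G$. Finally, $p$ and $q$ are products of at most $c+1$ elements of $B$. Thus all such $x$ lie in one covered set. ∎

### 3.3 Specialising the Coefficients

We use the multiplicative form of Néron's specialisation theorem (cf. [21, Section 11.1]). Appendix A recalls its proof.

**Lemma 3.4.** *Let $k$ be a number field, $R\subseteq\mathbb C$ a finitely generated $k$-algebra, and $\Lambda$ a finitely generated subgroup of $R^\times$. There is a $k$-algebra homomorphism $\sigma:R\to\overline{\mathbb Q}$ that is injective on $\Lambda$.*

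*Proof of Theorem 2.4.* Let $\mathcal L$ be a complex loop that satisfies the template and has $\overline{\mathcal O}=Z$. By Proposition 3.3, $Z$ is the union of the closures of finitely many sets, each obtained by applying a set (2) to $\alpha$. After treating exponents below $d$ as constants, we may let every $n_i$ range over the integers $n_i\geq d$.

By Lemma 3.1, each such closure is the closure of the image of a map
$$\Psi=A_0\,\Phi_{U_1}\,A_1\cdots\Phi_{U_k}\,A_k\,\alpha .$$
The domain of $\Psi$ is a product of lines and groups $\Delta(\lambda)$. Each component of this domain is isomorphic over $\overline{\mathbb Q}$ to a product of lines and a torus.

For each irreducible component $Z_j$ of $Z$, choose such a map $\Psi_j$ and a component $Y_j$ of its domain so that $\Psi_j(Y_j)$ is dense in $Z_j$. The differential of $\Psi_j|_{Y_j}$ has rank $\dim Z_j$ on a nonempty open set. This set contains an algebraic point $y_j$. Let $\delta_j$ be a nonzero minor of order $\dim Z_j$ of the Jacobian at $y_j$.

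Choose a number field over which the template, the $Z_j$, the $Y_j$ with their coordinates, and the $y_j$ are defined. Let $R$ be generated over this field by:

- the entries of $\mathcal L$ and of the matrices $E_{ij}$ in (1), for all the $U_i$ that occur;
- the nonzero eigenvalues of these $U_i$, and their inverses;
- the inverses of the $\delta_j$, and of the nonzero values at $\mathcal L$ of the polynomials in the template.

Let $\Lambda$ be generated by the listed eigenvalues, and take $\sigma$ from Lemma 3.4.

The same template polynomials vanish at $\mathcal L$ and at $\sigma(\mathcal L)$, so $\sigma(\mathcal L)$ satisfies the template. Since $\sigma$ fixes the equations of $Z$ and $Z_j$, the orbit of $\sigma(\mathcal L)$ lies in $Z$, and $\sigma(\Psi_j)$ maps $Y_j$ into $Z_j$. As $\sigma(\delta_j)\neq0$, the image of $Y_j$ is still dense in $Z_j$.

Identity (1) is preserved by $\sigma$. Injectivity on $\Lambda$ gives $\Delta(\sigma(\lambda))=\Delta(\lambda)$ for every tuple of eigenvalues involved. By Lemma 3.1, the image of $\sigma(\Psi_j)$ therefore lies in the orbit closure of $\sigma(\mathcal L)$. This closure contains every $Z_j$, so it equals $Z$. ∎

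## 4 Determination for Invertible Loops

We now prove Theorem 1.1. The first two subsections show that generators can always be moved so that the orbit closure has small degree. The third turns this into an algorithm.

### 4.1 The Degree of an Orbit Closure

For one update, the orbit closure is built from a toric part and one rational curve. In general we need at most $d$ curves.

**Lemma 4.1.** *Let $L$ be a closed subgroup of $\mathrm{GL}_d(\mathbb C)$ with maximal torus $T$, and let $\alpha\in\mathbb C^d$. Then*
$$\deg\overline{L\alpha}\ \le\ [L:L^0]\cdot\deg T\cdot d^{2d}.$$

*Proof.* Start with $Y_0=\overline{T\alpha}$. If some one-parameter unipotent subgroup $U_{j+1}$ of $L$ does not preserve $Y_j$, put $Y_{j+1}=\overline{U_{j+1}Y_j}$. These varieties are irreducible and increase strictly, so the process stops at some $Y_k$ with $k\le d$. By (G4), $Y_k=\overline{L^0\alpha}$.

Write $U_j=\{\exp(\tau N_j)\}$ with $N_j$ nilpotent. Then $Y_k$ is the closure of the image of $\mathbb C^k\times\overline T$ under
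$$(\tau_1,\dots,\tau_k,t)\longmapsto\exp(\tau_kN_k)\cdots\exp(\tau_1N_1)\,t\alpha .$$
This map has degree at most $d(d-1)+1\le d^2$. Its graph is cut out of $\mathbb C^k\times\overline T\times\mathbb C^d$ by $d$ equations of degree at most $d^2$. So (D1) and (D2) give $\deg Y_k\le\deg T\cdot d^{2d}$. Finally, $\overline{L\alpha}$ is a union of at most $[L:L^0]$ linear translates of $Y_k$. ∎

### 4.2 Enlarging the Torus

For $g\in\mathrm{GL}_d(\mathbb C)^s$, let $L(g)$ be the closure of the group generated by its entries. The next lemma allows $G$ to be disconnected. This is needed because the updates must permute the components of $Z$.

**Lemma 4.2.** *Let $G$ be a closed subgroup of $\mathrm{GL}_d(\mathbb C)$, let $s\ge2$, and let $G_1,\dots,G_s$ be cosets of $G^0$. For very general $g\in G_1\times\dots\times G_s$, the group $L(g)$ contains a maximal torus of $G$.*

*Proof.* Let $T$ be a maximal torus of $G$, of dimension $r$. By (G3), choose $n_i\in G_i$ that normalise $T$. Let $F$ be the group of automorphisms of $T$ generated by the conjugations $\bar n_1$ and $\bar n_2$. It acts faithfully by permutations on the weights of $T$ in $\mathbb C^d$, so it is finite. The group ring $\mathbb Z[F]$ acts on $T$.

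*Step 1: a word whose values fill a coset of $T$.* We use Gaschütz's description of the relation module [11]. Consider the map of left modules
$$\partial:\mathbb Q[F]^2\to\mathbb Q[F],\qquad(a_1,a_2)\mapsto a_1(\bar n_1-1)+a_2(\bar n_2-1).$$
By Maschke's theorem, $\mathbb Q[F]^2\cong\ker\partial\oplus\operatorname{im}\partial$, and $\operatorname{im}\partial$ is a summand of $\mathbb Q[F]$. Comparing multiplicities of simple modules shows that $\ker\partial$ contains a free submodule of rank one. Choose a generator $(a_1,a_2)\in\mathbb Z[F]^2$ of it.

This submodule is a summand of $\mathbb Q[F]^2$, so $a_1c_1+a_2c_2=1$ for some $c_1,c_2\in\mathbb Q[F]$. Hence the homomorphism
$$T^2\to T,\qquad(t_1,t_2)\mapsto(a_1\cdot t_1)(a_2\cdot t_2)$$
is surjective on Lie algebras, and therefore surjective.

The map $\partial$ is the boundary map of the Cayley graph of $F$, whose edges are $f\to f\bar n_i$. This graph is connected. So the integral cycle $(a_1,a_2)$ is the signed edge count of a closed walk from the identity. Let $w$ be the word in two letters and their inverses that the walk spells.

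Evaluate $w$ at $(t_1n_1,t_2n_2)$ and move all torus elements to the left. A traversal of the edge $f\to f\bar n_i$ contributes $(f\cdot t_i)^{\pm1}$, according to its direction. Thus
$$w(t_1n_1,t_2n_2)=(a_1\cdot t_1)(a_2\cdot t_2)\,c,\qquad c=w(n_1,n_2).$$
The walk is closed, so $c$ centralises $T$. Since $t_in_i\in G_i$, the word $w$ takes every value in $Tc$ on $G_1\times G_2$.

*Step 2: eigenvalues.* Triangularise $T$ and $c$ simultaneously. The eigenvalues of $tc$ are $\chi_i(t)c_{ii}$, where the weights $\chi_i$ generate the character group of $T$. For very general $t$ they generate a group of rank at least $r$.

For a lattice $\Xi\subseteq\mathbb Z^d$, let $X_\Xi$ be the set of invertible matrices whose eigenvalues, in some order, satisfy all the multiplicative relations in $\Xi$. This set is closed in $\mathrm{GL}_d$, because the map from tuples of eigenvalues to characteristic polynomials is finite. The eigenvalues of a matrix generate a group of rank less than $r$ exactly when it lies in some $X_\Xi$ with $\operatorname{rank}\Xi>d-r$.

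There are countably many such $\Xi$. We have found a value of $w$ outside all these $X_\Xi$, so their preimages in $G_1\times\dots\times G_s$ are proper closed subsets. For very general $g$, the eigenvalues of $w(g_1,g_2)$ thus generate a group of rank at least $r$.

The semisimple part of $w(g_1,g_2)$ lies in $L(g)$, and the closure of its powers contains a torus of dimension at least $r$. This torus is maximal in $G$. ∎

**Proposition 4.3.** *Let $G$ be a subgroup of $\mathrm{GL}_d(\mathbb C)$ defined in $\mathrm{GL}_d$ by polynomials of degree at most $b$, with $b\geq2$. Let $\alpha\in\mathbb C^d$ and $s\ge1$. Every nonempty open subset $\Omega$ of $G^s$ contains a tuple $g$ with $\deg\overline{L(g)\alpha}\le D(d,b)$.*

*Proof.* Suppose first that $s=1$. Take $h\in\Omega$, with Jordan decomposition $h=h_{\rm ss}h_{\rm u}$. Let $\mathcal A$ be the linear space of matrices that act as a scalar on each generalised eigenspace of $h$. The diagonalisable group $G\cap\mathcal A$ contains $h_{\rm ss}$ and commutes with $h_{\rm u}$. It has degree at most $b^d$ by (D1). Let $T$ be its identity component, and let $e$ be the order of $h_{\rm ss}$ modulo $T$.

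The map $t\mapsto(h_{\rm ss}t)^e$ sends $T$ onto $T$. For very general $t\in T$, no nontrivial character of $T$ kills $(h_{\rm ss}t)^e$, so the powers of this element are dense in $T$. Choose such a $t$ with $g=ht\in\Omega$.

Then $L(g)$ is the product of a connected unipotent group and a group between $T$ and $G\cap\mathcal A$. Its maximal torus is $T$, and it has at most $b^d$ components. Lemma 4.1 gives the bound $b^{2d}d^{2d}\le D(d,b)$.

Now let $s\ge2$. By Lemma 4.2, applied to a component of $G^s$ that meets $\Omega$, there is $g\in\Omega$ such that $L=L(g)$ contains a maximal torus $T$ of $G$. In a basis that diagonalises $T$, it is the identity component of the intersection of $G$ with the diagonal matrices. Hence $\deg T\le b^d$.

Put $C=C_G(T)$. This is the intersection of $G$ with a linear space, so $[C:C^0]\le b^{d^2}$. By (G3), $C^0=T\times U$ with $U$ unipotent. Since $T\subseteq L$, we get $L\cap C^0=T\times(L\cap U)$, which is connected by (G4).

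The group $N_L(T)/(L\cap C)$ permutes the weights of $T$ faithfully, so it has order at most $d!$. Since $L=L^0N_L(T)$,
$$[L:L^0]\le[N_L(T):L\cap C^0]\le d!\;b^{d^2}.$$
Lemma 4.1 completes the proof. ∎

*Proof of Proposition 2.2.* Let $G=\{g\in\mathrm{GL}_d:gZ\subseteq Z\}$. It is defined by the polynomials $g\mapsto f(gz)$, where $z\in Z$ and $f$ is one of the equations of $Z$. These have degree at most $b$. By (G1), $G$ is a group.

Put $D=D(d,b)$, and let $\alpha$ be the initial vector of the given loop. By Lemma 2.1, the tuples $g\in G^s$ with $\langle g;\alpha\rangle\in\mathcal P_{Z,D}$ form a nonempty open set. By Proposition 4.3, one of them has an orbit closure $Y\subseteq Z$ of degree at most $D$.

By (D3), $Y$ is defined by polynomials of degree at most $D$. These vanish on $Z$, so $Y=Z$. Now apply Theorem 2.4 with the template $\prod_i\det M_i\neq0$. ∎

### 4.3 Computational Complexity

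We use Renegar's theorem [20, Theorem 1.1] in the following form. Consider a sentence over $\mathbb R$ with two quantifier blocks, $k$ variables, and $m$ integer polynomials of degree at most $\delta$ and coefficient length at most $\ell$. Apart from evaluations of its Boolean matrix, it can be decided with $(m\delta\ell)^{k^{O(1)}}$ work in parallel time $(k\log(m\delta\ell))^{O(1)}$. We also use that uniform polynomial parallel time is contained in PSPACE [8].

*Proof of Theorem 1.1.* Let $b\ge2$ bound the degrees of the input polynomials, and let $G$ be the stabiliser of $Z$ as above.

We first bound $s$. If $Z$ is the orbit closure of $\alpha$ under any group, then $\overline{G\alpha}=Z$. By (G2) and (G4), $G^0$ is topologically generated by one element of a maximal torus and at most $d^2$ unipotent elements. The finite group $G/G^0$ has order at most $b^{d^2}$, so it needs at most $d^2\log_2b$ generators. By Theorem 2.4, the answer is therefore the same for all
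$$s\ge s_0=1+d^2+d^2\lceil\log_2b\rceil ,$$
and we may assume $s\le s_0$.

Put $D=D(d,b)$ and $n=\binom{D+d}{d}$. Both are at most exponential in the input size. By Proposition 2.2, we must decide whether $\mathcal P_{Z,D}$ contains an invertible loop. To express the span in Lemma 2.1 we use a Gram matrix, in the manner of [22]:
$$A=\sum_{|w|<n}\nu(M_w\alpha)\,\nu(M_w\alpha)^* .$$
The image of $A$ is that span. So $\nu(z)$ lies in the span exactly when $A$ and $A+\nu(z)\nu(z)^*$ have equal rank. The sentence to decide is
$$\exists M_1,\dots,M_s,\alpha\ \ \forall z:\quad \bigwedge_i\det M_i\ne0\ \wedge\ \alpha\in Z\ \wedge\ \Bigl(z\in Z\Rightarrow\bigwedge_iM_iz\in Z\ \wedge\ \operatorname{rank}\bigl(A+\nu(z)\nu(z)^*\bigr)=\operatorname{rank}A\Bigr).$$
Splitting the variables into real and imaginary parts leaves polynomially many real variables. The rank of a Hermitian matrix is determined by the lowest nonzero coefficient of its characteristic polynomial. The quantifier-free part is thus a Boolean formula, of exponential size and polynomial depth, in exponentially many integer polynomials. These have exponential degree and coefficient length.

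The polynomials can be written down in polynomial parallel time. Viewed as a vector,
$$A=\sum_{j<n}\Bigl(\sum_i\rho(M_i)\otimes\rho(M_i)^{\rm c}\Bigr)^{j}\bigl(\nu(\alpha)\otimes\nu(\alpha)^{\rm c}\bigr),$$
where $\rm c$ denotes complex conjugation. A Kronecker substitution, replacing the variables by suitable powers of $2$, reduces all the polynomial arithmetic to arithmetic on Gaussian integers of exponential length. Products, matrix powers and characteristic polynomials are computable in parallel time polylogarithmic in their size [6].

Renegar's theorem now decides the sentence in polynomial parallel time, and hence in PSPACE.

If $d$ and $s$ are fixed and the input is dense, the number of variables is constant and $D$ and $n$ are polynomial. The total work is then polynomial. ∎

*Proof of Corollary 2.3.* Let $G$ act on the $d\times d$ matrices by left multiplication, and take $\alpha=I$ and $Z=\overline G$. The image of $G$ in $\mathrm{GL}_{d^2}$ is defined by linear equations and the given ones, say of degree at most $b$ with $b\geq2$. A tuple generates $G$ topologically exactly when its orbit closure is $Z$.

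Put $D=D(d^2,b)$. The proof of Proposition 2.2 applies to this group, with a template that fixes $\alpha$ and requires the updates to come from $G$. So $G$ is $s$-generated if and only if there is a tuple in $G^s$ for which $\nu(z)$ lies in the span of Lemma 2.1 for all $z\in G$. This is a sentence of the form above. We test it for each $s\le s_0$. ∎

We close the section with a simple lower bound.

**Proposition 4.4.** *For every fixed $s\ge1$, the problem of Theorem 1.1 is at least as hard as deciding that a polynomial system has no complex solution. In particular, it is coNP-hard.*

*Proof.* Let $V$ be the zero set of polynomials $f_i(y)$. The polynomials $x(x-1)$, $(1-x)y_j$ and $xf_i(y)$ define $Z=\{0\}\cup(\{1\}\times V)$. If $V$ is empty, then $Z$ is the orbit of $0$.

Conversely, suppose that $Z$ is the orbit closure of an invertible loop. The origin is an isolated point of $Z$, so it lies in the orbit. Invertibility gives $\alpha=0$, and hence $V$ is empty. ∎

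## 5 Worked Examples

The first example is a positive instance that no commutative group can produce.

**Example 5.1.** Let $Z$ be the sphere $x_1^2+x_2^2+x_3^2=1$. Its stabiliser is $\mathrm O_3(\mathbb C)$, whose Lie algebra has no abelian subalgebra of dimension two. Every commutative subgroup therefore has orbits of dimension at most one.

Now take $\alpha=(1,0,0)^{\mathsf T}$ and
$$M_1=\tfrac15\begin{pmatrix}3&-4&0\\4&3&0\\0&0&5\end{pmatrix},\qquad M_2=\tfrac15\begin{pmatrix}5&0&0\\0&3&-4\\0&4&3\end{pmatrix}.$$
The number $(3+4\mathrm i)/5$ is not a root of unity. So the powers of each matrix are dense in the group of rotations about its axis. These two groups generate $\mathrm{SO}_3(\mathbb C)$, and $\overline{\mathcal O}=Z$. The least number of invertible updates is two. ◀

The second example shows why Proposition 4.3 asserts a degree bound, and not that a general tuple generates $G$.

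**Example 5.2.** Let $G$ be the group of maps $x\mapsto\lambda x+u$ of the plane, written as $3\times3$ matrices. Two translations topologically generate its translation subgroup. Adding the torus of scalings gives $G$, which is not $2$-generated: two elements of $G$ either are both translations or preserve a common line.

A very general pair generates the stabiliser of a line. This group has lost one direction of translation and gained the torus. It still has a dense orbit in the plane. ◀

The last example needs singular updates. It also shows that $\mathcal P_{Z,D}$ can contain wrong loops for every $D$.

**Example 5.3.** Let $Z$ be defined by $x_1x_3=x_2x_3=0$. It is the union of a plane and a line. All components of a group orbit closure have the same dimension, so no invertible loop produces $Z$.

Consider the template $\alpha=(1,1,0)^{\mathsf T}$, $M_1=\operatorname{diag}(\lambda,\mu,0)$ and $M_2x=(0,0,x_1)^{\mathsf T}$, with $\lambda\mu\neq0$. The orbit consists of the origin and the points $(\lambda^n,\mu^n,0)$ and $(0,0,\lambda^n)$. By Lemma 3.1, it is dense in $Z$ exactly when $\lambda$ and $\mu$ are multiplicatively independent.

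The choice $(\lambda,\mu)=(2,2^{D+1})$ matches $Z$ up to degree $D$, but it has the extra invariant $x_2=x_1^{D+1}$. The choice $(2,3)$ has orbit closure $Z$. ◀

## 6 Synthesis from Templates

A template may fix eigenvalues or tie them together, so we can no longer move the updates as in Section 4. Theorem 2.4 still applies, and it suffices for decidability.

*Proof of Theorem 1.2.* Let $\mathcal T$ be the set of complex loops that satisfy the template. We run two procedures in parallel.

The first procedure tests, for $D=1,2,\dots$, whether $\mathcal T\cap\mathcal P_{Z,D}$ is empty, and rejects if it is. By Lemma 2.1, each test is a first-order sentence over $\mathbb C$ with algebraic parameters, so it is decidable.

The second procedure enumerates algebraic loops in $\mathcal T\cap\mathcal P_Z$, together with flat subsets $B$ of their monoids. It accepts if $\overline{B\alpha}=Z$. This closure is computable: the multiplicative relations between algebraic numbers can be computed [9, 1], and Lemma 3.1 then reduces the task to elimination.

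Both answers are correct when given. Suppose that the first procedure never stops. The sets $\mathcal T\cap\mathcal P_{Z,D}$ then form a decreasing chain of nonempty constructible sets. Their closures stabilise at a nonempty variety. Each set in the chain contains a nonempty open subset of any fixed irreducible component of that variety.

A very general point of this component therefore lies in all the sets. It is a complex loop in $\mathcal T$ with $\overline{\mathcal O}=Z$. Theorem 2.4 gives an algebraic loop with the same properties, and Proposition 3.3 gives a flat set that certifies it. So the second procedure stops. ∎

On a positive instance, the second procedure returns a loop.

*Proof of Corollary 2.5.* Take one block $\mathbb C^{d+1}$ for each location. Encode the state $x$ at $q$ by the vector that is $(x,1)$ in block $q$ and zero elsewhere. An edge from $q$ to $q'$ with label $x\mapsto Ax+c$ becomes the matrix that sends $(x,y)$ in block $q$ to $(Ax+cy,y)$ in block $q'$, and annihilates the other blocks. Add the zero matrix as a further update. These requirements, together with the given template, form a template.

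The orbit consists of $0$ and the encodings of the reachable states. Let $Z$ be the union of $\{0\}$ and the encodings of the $Z_q$. The last coordinates of the blocks separate these pieces. So the orbit closure is $Z$ exactly when every $Z_q$ is the strongest invariant at $q$. Apply Theorem 1.2. ∎

## 7 Further Discussion

Three questions remain open after these results.

**Complexity with Singular Updates.** Our proof of Theorem 1.2 gives no complexity bound. When the template fixes all coefficients, the problem amounts to checking the closure of a given monoid orbit. The recent paper [3] lists an elementary bound for computing monoid closures as open. Without a template, an analogue of Proposition 2.2 may be within reach.

**Exact Complexity.** There is a gap between Proposition 4.4 and Theorem 1.1. Our polynomial-space procedure also only decides existence. We obtain generators by enumeration, with no bound on their size.

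**Rational Coefficients.** All our results concern algebraic coefficients, as does the question in [2]. The specialisation in Lemma 3.4 generally enlarges the number field. Restricting to $\mathbb Q$ would require finding rational points on the relevant components of $\mathcal P_Z$, which we do not address.

## A Omitted Proofs

The argument below is Néron's.

*Proof of Lemma 3.4.* Let $K$ be the fraction field of $R$. It is an extension of some finite degree $n$ of a purely transcendental extension of $k$.

The elements of $K^\times$ that have a positive power in $\Lambda$ form a finitely generated group. Indeed, they are units of the integral closure of a finitely generated ring, and such a unit group is finitely generated [17, Chapter 2]. After enlarging $R$, we may assume that this group is $\Lambda$ itself.

Fix a prime $\ell>n[k:\mathbb Q]+1$. Choose representatives $x$ for the finitely many nontrivial classes of $\Lambda/\Lambda^\ell$. No $x$ is an $\ell$th power in $K$, so each field $K(x^{1/\ell})$ has degree $\ell$ over $K$.

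Apply Hilbert's irreducibility theorem [17, Chapter 9] to primitive elements of $K$ and of these fields. It gives a $k$-algebra homomorphism $\sigma:R\to k'$, with $[k':k]=n$, such that no $\sigma(x)$ is an $\ell$th power in $k'$.

Let $N$ be the kernel of $\sigma$ on $\Lambda$. By the choice of $\sigma$, each element of $N$ has the form $z^\ell$ with $z\in\Lambda$. The field $k'$ has degree less than $\ell-1$ over $\mathbb Q$, so it contains no primitive $\ell$th root of unity. Hence $\sigma(z)=1$.

Thus $N=N^\ell$. Since $N$ is finitely generated, it is finite. Each $\zeta\in N$ is then a root of unity, and $\sigma$ is injective on the field $k[\zeta]$. Therefore $N$ is trivial. ∎
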